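\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lin}{\ell^\infty}
\newcommand{\Euler}{\mathscr{E}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}

\title[Bounded cohomology of the circle and disc groups]{A short computation of the bounded cohomology\\ of transformation groups of the circle and the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monod and Nariman proved that the homeomorphism and $C^r$-diffeomorphism groups of the circle and of the closed $2$-disc have as bounded cohomology the polynomial ring on the bounded Euler class. We give a single short, self-contained proof for all these groups. It works along the boundary circle and rests on an elementary doubling argument, which shows that every group with commuting conjugates is boundedly acyclic.

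The same tools give a short proof of their answer to a question of Ghys, namely $H^4_b(\Homeo_\circ(S^3))=0$. This proof covers all spheres of dimension at least three, in all regularities.
\end{abstract}

\maketitle

\section{Introduction}

Few groups have a bounded cohomology ring that is both non-trivial and completely known. The homeomorphism groups of the circle and of the disc are among the first examples, by the work of Monod and Nariman~\cite{MN}. The purpose of this article is to obtain their results by elementary means.

All groups are discrete and coefficients are real unless indicated. The regularity $r$ ranges over $\{0,1,\ldots,\infty\}$, with $\Diff^0=\Homeo$, and the subscript $\circ$ denotes the identity component. A group is \textbf{boundedly acyclic} if $H^q_b$ vanishes for all $q>0$.

\subsection{The circle \texorpdfstring{$S^1$}{S1} and the closed disc \texorpdfstring{$D^2$}{D2}}
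A group acting on $S^1$ by orientation-preserving homeomorphisms carries a bounded Euler class $\Euler_b\in H^2_b$. The following statement combines Theorems~1.1 to~1.4 of~\cite{MN}.

\begin{thm}[Monod--Nariman]\label{thm:main}
Let $G$ be one of the groups
\[
\Diff^r_\circ(S^1),\qquad \PL_\circ(S^1),\qquad \Diff^r_\circ(D^2)\qquad (0\leq r\leq\infty).
\]
Then $H^\bullet_b(G)$ is the polynomial ring $\bR[\Euler_b]$.

Consequently, the inclusions among these groups and the restriction maps $\Diff^r_\circ(D^2)\to\Diff^r_\circ(S^1)$ induce isomorphisms in bounded cohomology.
\end{thm}

For the circle, the proof in~\cite{MN} lets $G$ act on tuples of germs at points. For the disc it uses two complexes of germs of chords. This requires a topological transversality argument, estimates for stabilisers with unboundedly many factors, and three applications of a spectral sequence. A second proof for $\Homeo_\circ(D^2)$ follows from the work of Fournier-Facio, Monod and Nariman~\cite{FFMN}. They treat homeomorphisms of discs of all dimensions, using posets of infinite sequences and a controlled annulus theorem of Kupers.

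Our first simplification is that the disc needs no complex of its own. Germs at points of the boundary circle suffice. The stabiliser of a tuple of such germs is the group of elements that are trivial near a finite set $F\se S^1$. When $|F|\geq3$, it cannot displace all compact subsets of $D^2\setminus F$. However, it can displace those of $S^1\setminus F$, and also those of the open disc. It is therefore an extension of one boundedly acyclic group by another (Lemma~\ref{lem:stab}).

\subsection{Commuting conjugates}
The second simplification concerns bounded acyclicity itself. The proofs in~\cite{MN} rely on the Matsumoto--Morita theorem~\cite{MM} and, in the $C^r$ and PL cases, on Monod's theorem on lamplighter groups~\cite{Mon22}. The latter is proved through Zimmer-amenable actions and ergodic theory. We replace both by one statement with a half-page proof.

A group $G$ has \textbf{commuting conjugates} if for every finitely generated subgroup $H<G$ there is $t\in G$ such that $H$ commutes with $tHt^{-1}$.

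\begin{thm}\label{thm:cc}
Every group with commuting conjugates is boundedly acyclic.
\end{thm}

This condition goes back to Kotschick~\cite{Kot}, and Fournier-Facio and Lodha~\cite{FFL} proved that it implies $H^2_b=0$. Vanishing in all degrees, even with separable dual coefficients, is known under stronger hypotheses that involve the powers of $t$, see~\cite{Mon22,CFFLM} and the survey~\cite{Survey}. We have not found Theorem~\ref{thm:cc} in the literature.

The proof studies the homomorphism $H\times H\to G$ in the first degree where cohomology could be non-zero. That idea comes from Mather~\cite{Mat} and Baumslag--Dyer--Heller~\cite{BDH}, and it was carried over to bounded cohomology in~\cite{MM,Loeh,FFLM}. Those arguments need an additional conjugacy, which for homeomorphisms comes from an infinite repetition. We use a geometric series instead: an operator of norm at most one on cochains cannot act on cohomology with eigenvalue two.

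The remaining ingredients for Theorem~\ref{thm:main} are known, and we include their proofs. Fat points and generic relations are taken from~\cite{MN}. The final computation with alternating cochains on the circle follows Fournier-Facio, L\"oh and Moraschini~\cite[\S6]{FFLM}. Passing to germs modulo a compactly supported subgroup is a device that also appears in~\cite{FFMN}.

\subsection{Flat \texorpdfstring{$S^n$}{Sn}-bundles and Ghys's question}
Our methods also recover the results of~\cite{MN} on spheres, namely Theorems~1.8 and~1.10 there.

\begin{thm}\label{thm:sphere}
Let $G=\Diff^r_\circ(S^n)$ with $0\leq r\leq\infty$. If $n\geq2$, then $H^2_b(G)$ and $H^3_b(G)$ vanish. If $n\geq3$, then $H^4_b(G)$ vanishes as well.
\end{thm}

The Euler class and the first Pontryagin class are non-zero in $H^4(\Homeo_\circ(S^3))$, since this space is $H^4(B\mathrm{SO}(4))$ by theorems of Thurston~\cite{Thu} and Hatcher~\cite{Hat}. Hence both classes are unbounded, which is the answer to Ghys's question given in~\cite{MN}.

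The vanishing of $H^4_b$ is obtained in~\cite{MN} for $n=3$ and $r\neq4$. That proof uses the Smale conjecture, the Mather--Thurston theorem, uniform perfectness and automatic continuity of quasimorphisms. Ours uses none of these; its main point is that finitely many arcs do not separate $S^n$. Complexes of arcs in punctured spheres were used before by Zhou~\cite{Zhou}, who proved that the group of orientation-preserving $C^r$-diffeomorphisms of $S^n$ is boundedly acyclic for $n\geq4$ and $r\geq1$.

\section{Notation and background results}

The support $\supp(g)$ of a homeomorphism is the closure of the set of points that it moves. Given a group $G$ of homeomorphisms and a subset $Z$ of the underlying space, $G_Z$ denotes the subgroup of elements that are \textbf{trivial near} $Z$, that is, whose support misses $Z$.

For a Banach $G$-module $E$, the space $H^q_b(G,E)$ is the cohomology of the homogeneous complex $C^q_b(G,E)=\lin(G^{q+1},E)^G$. We use three basic facts, for which see~\cite{Fri,Mon01}. First, $H^1_b(G)=0$ for every group. Second, a short exact sequence of Banach $G$-modules gives a natural long exact sequence. Third, for two equivariant maps $u,v\colon Y\to Y'$ of $G$-sets, the induced maps $\lin({Y'}^{\bullet+1})^G\to\lin(Y^{\bullet+1})^G$ are homotopic through the prism operator
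\begin{equation}\label{eq:prism}
(Pc)(y_1,\ldots,y_q)=\sum_{i=1}^q(-1)^i\,c(uy_1,\ldots,uy_i,vy_i,\ldots,vy_q),
\end{equation}
which has norm at most $q$ on $q$-cochains.

Let $H<G$. Evaluation at the trivial coset identifies $C^\bullet_b(G,\lin(G/H))$ isometrically with $\lin(G^{\bullet+1})^H$. Choose an $H$-equivariant retraction of sets $G\to H$. By~\eqref{eq:prism}, pulling back along it is a homotopy inverse to the restriction $\lin(G^{\bullet+1})^H\to C^\bullet_b(H)$. This gives the Eckmann--Shapiro isomorphism
\[
H^q_b(G,\lin(G/H))\cong H^q_b(H),
\]
under which the inclusion $\bR\to\lin(G/H)$ induces restriction to $H$. We need a version for several orbits; compare~\cite[Prop.~2.6 and Lem.~3.5]{MN}.

\begin{lem}\label{lem:shapiro}
Let $G$ act on a set $Y$ and let $q\geq1$. Suppose that all point stabilisers are isomorphic to retracts of one group $A$ with $H^q_b(A)=0$. Then $H^q_b(G,\lin(Y))=0$.

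In particular, $H^1_b(G,\lin(Y))$ always vanishes.
\end{lem}

\begin{proof}
By the open mapping theorem, there is $\kappa$ such that every bounded $q$-cocycle $c$ on $A$ has a primitive of norm at most $\kappa\|c\|$. The same constant works for a retract $H$ of $A$: pull back, take a primitive, and restrict. By~\eqref{eq:prism}, the constant $\kappa+q$ works in $\lin(G^{\bullet+1})^H$. We can thus choose primitives orbit by orbit with a uniform bound. For $q=1$, let $A$ be the direct sum of all the stabilisers.
\end{proof}

\section{Bounded cohomology of semi-simplicial sets}

Following~\cite{MN}, a symmetric relation $\perp$ on a non-empty set $X$ is \textbf{generic} if for every finite subset of $X$, some element of $X$ is related to all its members. A \textbf{generic $G$-set} is a $G$-set with an invariant generic relation. Morphisms are equivariant maps preserving the relation. Any non-empty $G$-set is generic for the \textbf{full} relation, in which all pairs are related.

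Let $X_p$ be the set of tuples $(x_0,\ldots,x_p)$ with $x_i\perp x_j$ for all $i\neq j$. Omitting entries makes $X_\bullet$ a semi-simplicial set, and we write $H^n_G(X)$ for the cohomology of $\lin(X_\bullet)^G$. The alternation operator $\Alt$, which is the signed average over all permutations of the entries, is an idempotent cochain map of $\lin(X_\bullet)$.

The next statement is a variant of~\cite[Prop.~3.2 and Thm.~3.3]{MN}.

\begin{prop}\label{prop:iota}
There are maps $\iota\colon H^n_G(X)\to H^n_b(G)$, natural in the generic $G$-set $X$, such that $\iota\circ\Alt=\iota$ and such that $\iota=\id$ for $X=G$ with the full relation. For $n\geq1$ they have the following properties.
\begin{enumerate}[(i)]
\item If $H^q_b(G,\lin(X_p))=0$ whenever $q\geq1$ and $p+q=n-1$, then $\iota$ is injective.
\item If $H^q_b(G,\lin(X_p))=0$ whenever $p,q\geq1$ and $p+q=n$, then the image of $\iota$ is the kernel of $H^n_b(G)\to H^n_b(G,\lin(X))$.
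\end{enumerate}
\end{prop}

\begin{proof}
By genericity, some ultrafilter on $X$ contains all the sets $\{x:x\perp y\}$. The limit $\lim_x f(x,x_1,\ldots,x_p)$ along it defines a contracting homotopy of
\[
0\lra\bR\lra\lin(X_0)\lra\lin(X_1)\lra\cdots.
\]
Writing $Z^p\se\lin(X_p)$ for the cocycles, we thus have $Z^0=\bR$ and exact sequences $0\to Z^p\to\lin(X_p)\to Z^{p+1}\to0$. Define $\iota$ as the composition of connecting maps
\[
H^n_G(X)\hookrightarrow H^1_b(G,Z^{n-1})\lra H^2_b(G,Z^{n-2})\lra\cdots\lra H^n_b(G,Z^0).
\]
The arrow ending at $H^q_b(G,Z^p)$ has as image the kernel of the map from that space to $H^q_b(G,\lin(X_p))$. For $q\geq2$, the kernel of this arrow is the image of $H^{q-1}_b(G,\lin(X_p))$. This proves (i) and~(ii).

Connecting maps are natural for equivariant cochain maps that are the identity on $\bR$. This gives naturality in $X$ as well as $\iota\circ\Alt=\iota$. Finally, let $X=G$ and let $c$ be an invariant cocycle. Splitting its variables into two groups turns $c$ into an element of $C^q_b(G,\lin(G^{n-q}))$ for each $q<n$. By the cocycle identity, these elements are the successive lifts in the connecting maps, up to sign. Hence $\iota=\pm\id$ with a sign depending only on $n$, which we absorb into the definition.
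\end{proof}

As a special case we recover the inflation--restriction sequence.

\begin{cor}\label{cor:ext}
Let $N\lhd G$ and $n\geq1$. If $H^q_b(N)=0$ for $0<q<n$, then
\[
H^n_b(G/N)\lra H^n_b(G)\lra H^n_b(N)
\]
is exact. In particular, $G$ is boundedly acyclic if $N$ and $G/N$ are.
\end{cor}

\begin{proof}
Take $X=G/N$ with the full relation. Then $H^n_G(X)=H^n_b(G/N)$, and $\iota$ is the inflation by naturality for $G\to G/N$. Every tuple has stabiliser $N$, so Lemma~\ref{lem:shapiro} allows us to apply Proposition~\ref{prop:iota}(ii).
\end{proof}

\section{Groups with commuting conjugates}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
For each finitely generated $H<G$, choose $t_H$ as in the definition. We obtain homomorphisms
\[
m_H\colon H\times H\lra G,\qquad m_H(a,b)=a\,t_H\,b\,t_H^{-1}.
\]
Fix an ultrafilter on the set of these subgroups that contains $\{H:g\in H\}$ for every $g\in G$. The pointwise limit $\mu c=\lim_H m_H^*c$ defines a cochain map
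\[
\mu\colon C^\bullet_b(G)\lra C^\bullet_b(G\times G),\qquad\|\mu\|\leq1.
\]

Let $i_1,i_2,\Delta\colon G\to G\times G$ be the inclusions of the two factors and of the diagonal, and let $\pi_1,\pi_2$ be the projections. We have $i_1^*\mu=\id$. By invariance of $c$,
\[
(i_2^*\mu c)(b_0,\ldots,b_q)=\lim_H c(b_0t_H^{-1},\ldots,b_qt_H^{-1}).
\]
The prism operators~\eqref{eq:prism} between $b\mapsto b$ and $b\mapsto bt_H^{-1}$ are bounded independently of $H$. Their pointwise limit is therefore a homotopy between $\id$ and $i_2^*\mu$.

The \textbf{doubling operator} $T=\Delta^*\mu$ is a cochain endomorphism of $C^\bullet_b(G)$ of norm at most one. Thus $2-T$ is an automorphism of this complex, with inverse $\sum_{j\geq0}2^{-j-1}T^j$. In particular, $2-T$ is injective on cohomology.

We now argue by induction on $n\geq1$, assuming that $H^q_b(G)=0$ for $0<q<n$. Given $\alpha\in H^n_b(G)$, the class
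\[
\beta=\mu\alpha-\pi_1^*\alpha-\pi_2^*\alpha\in H^n_b(G\times G)
\]
satisfies $i_1^*\beta=i_2^*\beta=0$. Corollary~\ref{cor:ext}, applied to $G\times1\lhd G\times G$, shows that $\beta=\pi_2^*\gamma$ for some $\gamma$. Then $\gamma=i_2^*\beta=0$, so $\beta=0$. Applying $\Delta^*$ gives $T\alpha=2\alpha$, whence $\alpha=0$.
\end{proof}

We shall apply this to groups of germs along a subset.

\begin{cor}\label{cor:displace}
Let $L$ be a group of homeomorphisms of a space and let $Z$ be an $L$-invariant subset. Suppose that
\begin{enumerate}[(i)]
\item $Z\cap\supp(g)$ is compact for every $g\in L$;
\item for every compact $K\se Z$ there is $t\in L$ with $tK\cap K=\varnothing$.
\end{enumerate}
Then $L/L_Z$ has commuting conjugates, and hence is boundedly acyclic.
\end{cor}

\begin{proof}
Let $H<L$ be finitely generated and put $K=Z\cap\bigcup_{h\in H}\supp(h)$. This set is $H$-invariant. It is compact because the union can be taken over a finite generating set. Choose $t$ as in~(ii), and let $a\in H$ and $b\in tHt^{-1}$. Since $b$ is trivial near $K$ and $a$ preserves $K$, we have $ab=ba$ near $K$. By symmetry the same holds near $tK$. Near every other point of $Z$, both $a$ and $b$ are trivial. Thus $[a,b]\in L_Z$.
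\end{proof}

For example, let $Z=\bR^n$ or $Z=M\times\bR^n$, with $M$ a closed manifold and $n\geq1$. A compactly supported flow in the $\bR^n$ direction displaces any given compact set. Hence every group of compactly supported homeomorphisms of $Z$ containing these flows has commuting conjugates. This includes~\cite[Thm.~1.6]{MN} and the Matsumoto--Morita theorem.

\section{Homeomorphisms and diffeomorphisms of the circle and the disc}

Throughout this section $G$ is one of the groups of Theorem~\ref{thm:main}, and $M$ is the circle or disc on which it acts. We begin with the stabilisers.

\begin{lem}\label{lem:stab}
If $F\se S^1$ is finite and non-empty, then $G_F$ is boundedly acyclic.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:ext}, it suffices to treat the normal subgroup $G_{S^1}$ and the quotient $G_F/G_{S^1}$.

If $M=S^1$, then $G_{S^1}$ is trivial. If $M=D^2$, it is a group of compactly supported homeomorphisms of the open disc containing all compactly supported smooth flows, so it is boundedly acyclic.

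For the quotient, apply Corollary~\ref{cor:displace} to $L=G_F$ and $Z=S^1\setminus F$, noting that $L_Z=G_{S^1}$. Condition~(i) holds because $Z\cap\supp(g)=S^1\cap\supp(g)$. For~(ii), enlarge $K$ to a union of compact intervals, one in each component of $Z$. Take a smooth vector field on $M$ that is tangent to $S^1$, vanishes near $F$ and has no zero on $K$. After a long enough time, its flow moves $K$ off itself. In the PL case, use instead a PL homeomorphism that shifts each of these intervals within its component.
\end{proof}

To describe the orbits, we need the standard fact that germs can be localised.

\begin{lem}\label{lem:germ}
Let $F\se S^1$ be finite and $s\in S^1\setminus F$. Every $g\in G$ fixing $s$ agrees near $s$ with some element of $G_F$.
\end{lem}

\begin{proof}
The elements $g$ for which this holds form a group, so we may multiply $g$ by any of them.

\emph{The circle, in the $C^0$ and PL cases.} Keep $g$ on a short interval around $s$, and interpolate linearly to the identity on both sides.

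\emph{The disc, in the $C^0$ case.} By the previous case, the lemma holds for the cone $\lambda u\mapsto\lambda g(u)$, where $u\in S^1$ and $0\leq\lambda\leq1$. We may thus assume that $g$ fixes $S^1$ pointwise, and we extend $g$ by the identity to the plane. Let $\rho\colon S^1\to[1,2]$ be continuous, equal to $1$ near $s$ and to $2$ on $F$. Define a homeomorphism of the plane by $\psi(\lambda u)=\lambda\rho(u)u$ for $\lambda\geq0$. Then $\psi^{-1}g\psi$ agrees with $g$ near $s$. Its support lies in $\psi^{-1}(D^2)$, which is a subset of $D^2$ missing $F$. It belongs to $G$ by Alexander's trick.

\emph{The case $r\geq1$.} Work in a chart that is centred at $s$, misses $F$, and is modelled on $\bR$ or $\bR\times[0,\infty)$. The matrix $Dg(0)$ is upper triangular with positive diagonal, so it equals $\exp(a)$ for an upper triangular matrix $a$. Cut off the vector field $v\mapsto av$ away from $0$. Its time-one map lies in $G_F$ and has derivative $Dg(0)$ at $0$. We may therefore assume that $Dg(0)=\id$. Let $\chi$ be a bump function with values in $[0,1]$, equal to $1$ near $0$, and set
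\[
h(v)=v+\chi(v/\epsilon)\,\big(g(v)-v\big).
\]
By convexity, $h$ maps the model space to itself and its boundary to its boundary. As $\epsilon\to0$, it tends to the identity in the $C^1$ topology. For small $\epsilon$, the straight line from $\id$ to $h$ thus consists of $C^r$-diffeomorphisms. Hence $h\in G_F$, and $h=g$ near $s$.
\end{proof}

Fix $o\in S^1$ and let $X=G/G_{\{o\}}$. Its elements are the germs at $o$ of elements of $G$, and we call them \textbf{fat points}. The \textbf{core} of $gG_{\{o\}}$ is $g(o)\in S^1$. Declaring two fat points related when their cores differ makes $X$ a generic $G$-set. The stabiliser of a tuple in $X_p$ is $G_F$, where $F$ is its set of cores.

Two tuples of distinct points of $S^1$ in the same cyclic order differ by an element of $G$: use a smooth or PL isotopy of the circle, extended over a collar if $M=D^2$. Once the cores have been matched, Lemma~\ref{lem:germ} lets us adjust each germ without affecting the others. Therefore, \emph{the orbit of a tuple in $X_p$ is determined by the cyclic order of its cores.}

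\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stabilisers of the tuples in $X_p$ are all conjugate, and they are boundedly acyclic by Lemma~\ref{lem:stab}. By Lemma~\ref{lem:shapiro} and Proposition~\ref{prop:iota}, the map $\iota\colon H^\bullet_G(X)\to H^\bullet_b(G)$ is bijective. Since $\iota\circ\Alt=\iota$, we can compute $H^\bullet_G(X)$ with alternating cochains.

An invariant alternating function on $X_p$ is determined by its value on one tuple whose cores are in positive cyclic order. A cyclic shift preserves the orbit of this tuple and has sign $(-1)^p$. Hence the function vanishes if $p$ is odd. For $p=2k$, let $f_k$ be the alternating function on $(S^1)^{2k+1}$ that equals $1$ on positively ordered tuples of distinct points. It is $G$-invariant. It is a cocycle because its coboundary is invariant, alternating and of odd degree, so that the same argument applies. Thus $H^p_G(X)$ vanishes for odd $p$, and for $p=2k$ it is one-dimensional, spanned by $f_k$ evaluated on cores.

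For a bounded invariant cocycle $f$ on tuples in $S^1$, let $[f]\in H^\bullet_b(G)$ be the class of $(g_0,\ldots,g_p)\mapsto f(g_0o,\ldots,g_po)$. This assignment respects cup products. Give $S^1$ and $G$ the full relation, and apply naturality to the core map $X\to S^1$ and the orbit map $G\to S^1$. We find that $[f]=\iota(f)=\iota(f\circ\mathrm{core})$, and in particular $[\Alt f]=[f]$. So $H^\bullet_b(G)$ has the basis $[f_0],[f_1],[f_2],\ldots$. Here $f_1$ is the orientation cocycle, so that $\Euler_b=\pm\frac12[f_1]$ with a sign depending on conventions, see~\cite[Ch.~10]{Fri}.

To determine the ring structure, it now suffices to check that
\begin{equation}\label{eq:cup}
\Alt(f_1\cup f_k)=\frac1{2k+1}\,f_{k+1}.
\end{equation}
Evaluate the left side on a positively ordered tuple $(s_0,\ldots,s_{2k+2})$. In each term one point is shared by the two factors. By cyclic symmetry, all $2k+3$ choices of this point contribute equally. Suppose that it is $s_0$, and that the other arguments of $f_1$ are $s_i$ and $s_j$ with $i<j$. There are $2\,(2k)!$ such terms, each equal to $(-1)^{i+j-1}$. Summing this sign over $1\leq i<j$ gives $1$ for even $j$ and $0$ for odd $j$. The value is therefore
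\[
\frac{(2k+3)\cdot2\,(2k)!\cdot(k+1)}{(2k+3)!}=\frac1{2k+1},
\]
which proves~\eqref{eq:cup}. Hence $\Euler_b^k$ is a non-zero multiple of $[f_k]$, and $H^\bullet_b(G)=\bR[\Euler_b]$.

The inclusions and restrictions in the statement are compatible with the actions on $S^1$. They preserve $\Euler_b$ and hence induce isomorphisms.
\end{proof}

\section{Homeomorphisms and diffeomorphisms of the sphere \texorpdfstring{$S^n$}{Sn}}

Let now $G=\Diff^r_\circ(S^n)$ with $n\geq2$. We use two classical theorems of topology.
\begin{enumerate}[(a)]
\item Given an open cover of $S^n$, every element of $\Homeo_\circ(S^n)$ is a product of elements of $\Homeo_\circ(S^n)$, each supported in a member of the cover~\cite[Cor.~1.3]{EK}.
\item If $n\geq3$, removing finitely many topological arcs and points from a connected $n$-manifold leaves it non-empty and connected. Indeed, the set removed has dimension at most $1\leq n-2$, see~\cite[Thms.~III.2 and~IV.4 and their corollaries]{HW}.
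\end{enumerate}

\begin{lem}\label{lem:germ:sphere}
Let $U\se S^n$ be open and connected, and let $g\in G$. If $z$ and $g(z)$ lie in $U$, then $g$ agrees near $z$ with an element of $G$ supported in $U$.
\end{lem}

\begin{proof}
After a smooth isotopy supported in $U$, we may assume that $g(z)=z$. For $r\geq1$, argue as in Lemma~\ref{lem:germ}, using that exponentials generate $\mathrm{GL}^+_n(\bR)$.

For $r=0$, use (a) to write $g=g_k\cdots g_1$, where each $g_j$ is trivial on some non-empty open set. Put $z_0=z$ and $z_j=g_j(z_{j-1})$, and choose a point $w$ different from all $z_j$. Conjugating $g_j$ by an element of $G_{\{z_{j-1},z_j\}}$, we can make it trivial near $w$ without changing its germ at $z_{j-1}$. The product of these conjugates agrees with $g$ near $z$ and has compact support in $S^n\setminus\{w\}\cong\bR^n$. Finally, conjugate it by a radial diffeomorphism that is trivial near $z$ and $w$ and compresses this support into $U$.
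\end{proof}

If $F\se S^n$ consists of one or two points, then $S^n\setminus F$ is diffeomorphic to $\bR^n$ or $S^{n-1}\times\bR$. Thus $G_F$ is boundedly acyclic by Corollary~\ref{cor:displace}. For three points we compare two actions that have the same orbits.

\begin{prop}\label{prop:pants}
If $n\geq3$ and $x,y,z\in S^n$ are distinct, then $H^2_b(G_{\{x,y,z\}})=0$.
\end{prop}

\begin{proof}
Write $\Gamma=G_{\{x,y\}}$ and $\Lambda=G_{\{x,y,z\}}$. Let $X=\bigsqcup_a\Gamma/G_a$, where $a$ ranges over the smoothly embedded arcs from $x$ to $y$ that are geodesic near both ends. The \textbf{core} of $\gamma G_a$ is the arc $\gamma(a)$, and its stabiliser is $G_{\gamma(a)}$. Two elements of $X$ are related if their cores meet only in $x$ and $y$. Let $Y\se X$ be the $\Lambda$-invariant subset of elements whose core misses $z$.

The relation is generic on both $X$ and $Y$. Indeed, let $C$ be the union of finitely many cores and of $\{z\}$. Small closed round balls around $x$ and $y$ meet $C$ only in finitely many radii. Choose a new radius in each ball. By~(b), these two radii can be joined outside the balls so as to form a smooth embedded arc that meets $C$ only in $x$ and $y$.

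Proposition~\ref{prop:iota}(i) and Lemma~\ref{lem:shapiro} show that $H^2_\Gamma(X)$ injects into $H^2_b(\Gamma)=0$. Hence $H^2_\Gamma(X)=0$.

Next, the stabiliser in $\Lambda$ of an element $\gamma G_a$ of $Y$ is conjugate to $G_{a\cup\{z'\}}$, where $z'=\gamma^{-1}(z)\notin a$. The complement of a smooth arc in $S^n$ is diffeomorphic to $\bR^n$, so the complement of $a\cup\{z'\}$ is diffeomorphic to $S^{n-1}\times\bR$. By Corollary~\ref{cor:displace}, all these stabilisers have commuting conjugates. So does their direct sum, which is thus boundedly acyclic. Lemma~\ref{lem:shapiro} gives $H^2_b(\Lambda,\lin(Y))=0$ and $H^1_b(\Lambda,\lin(Y_1))=0$. By Proposition~\ref{prop:iota}(ii), $H^2_\Lambda(Y)$ surjects onto $H^2_b(\Lambda)$.

It remains to show that $Y_p/\Lambda\to X_p/\Gamma$ is bijective for all $p$, since then $H^2_\Lambda(Y)\cong H^2_\Gamma(X)=0$. It is surjective because, given a tuple in $X_p$, some element of $\Gamma$ sends a point outside its cores to $z$. For injectivity, suppose that $\xi$ and $\gamma\xi$ both lie in $Y_p$, where $\gamma\in\Gamma$. Let $U$ be the complement of the cores of $\gamma\xi$. It contains $z$ and $\gamma(z)$, and it is connected by~(b). Lemma~\ref{lem:germ:sphere} provides $h\in G$ that is supported in $U$ and agrees with $\gamma^{-1}$ near $\gamma(z)$. Then $h\gamma\in\Lambda$ and $h\gamma\xi=\gamma\xi$.
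\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Fix $o\in S^n$ and consider the fat points $X=G/G_{\{o\}}$, related when their cores differ. Applying Lemma~\ref{lem:germ:sphere} to one entry at a time, we see that $G$ is transitive on each $X_p$. Thus $H^d_G(X)=0$ for $d>0$.

By Proposition~\ref{prop:iota}(ii) and Lemma~\ref{lem:shapiro}, it follows that $H^d_b(G)=0$ provided that $H^q_b(G_F)=0$ whenever $|F|=p+1$, $q\geq1$ and $p+q=d$. This holds if $p\leq1$ or $q=1$. For $d\leq4$ the only other case is $p=q=2$, which occurs for $d=4$ and is Proposition~\ref{prop:pants}.
\end{proof}

\section{Further comments and questions}

Lemma~\ref{lem:stab} uses that the boundary is one-dimensional. In a sphere of dimension at least two, a compact connected set that separates three points from one another cannot be displaced by a homeomorphism fixing those points. Our argument therefore does not replace that of~\cite{FFMN} for higher-dimensional discs. Likewise, Proposition~\ref{prop:pants} uses $n\geq3$ through~(b), and it says nothing about $H^4_b(\Homeo_\circ(S^2))$.

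For $S^3$, the first degree not covered by Theorem~\ref{thm:sphere} involves the following case of the questions raised in~\cite{MN}.

\begin{quest}
Let $G=\Homeo_\circ(S^3)$ and let $F\se S^3$ consist of three points. Does $H^3_b(G_F)$ vanish?
\end{quest}

\begin{thebibliography}{CFLM24}

\bibitem[BDH80]{BDH}
G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem[CFLM23]{CFFLM}
C.~Campagnolo, F.~Fournier-Facio, Y.~Lodha and M.~Moraschini, \emph{An algebraic criterion for the vanishing of bounded cohomology}, arXiv:2311.16259.

\bibitem[CFLM24]{Survey}
C.~Campagnolo, F.~Fournier-Facio, Y.~Lodha and M.~Moraschini, \emph{Displacement techniques in bounded cohomology}, arXiv:2401.08857.

\bibitem[EK71]{EK}
R.~D. Edwards and R.~C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. \textbf{93} (1971), 63--88.

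\bibitem[FL21]{FFL}
F.~Fournier-Facio and Y.~Lodha, \emph{Second bounded cohomology of groups acting on $1$-manifolds and applications to spectrum problems}, arXiv:2111.07931.

\bibitem[FLM23]{FFLM}
F.~Fournier-Facio, C.~L\"oh and M.~Moraschini, \emph{Bounded cohomology and binate groups}, J. Aust. Math. Soc. \textbf{115} (2023), 204--239.

\bibitem[FMN24]{FFMN}
F.~Fournier-Facio, N.~Monod and S.~Nariman, \emph{The bounded cohomology of transformation groups of Euclidean spaces and discs}, with an appendix by A.~Kupers, arXiv:2405.20395.

\bibitem[Fri17]{Fri}
R.~Frigerio, \emph{Bounded cohomology of discrete groups}, Math. Surveys Monogr. 227, Amer. Math. Soc., 2017.

\bibitem[Hat83]{Hat}
A.~Hatcher, \emph{A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq\mathrm{O}(4)$}, Ann. of Math. \textbf{117} (1983), 553--607.

\bibitem[HW41]{HW}
W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton Univ. Press, 1941.

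\bibitem[Kot08]{Kot}
D.~Kotschick, \emph{Stable length in stable groups}, in: Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52} (2008), 401--413.

\bibitem[L\"oh17]{Loeh}
C.~L\"oh, \emph{A note on bounded-cohomological dimension of discrete groups}, J. Math. Soc. Japan \textbf{69} (2017), 715--734.

\bibitem[Mat71]{Mat}
J.~N. Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology \textbf{10} (1971), 297--298.

\bibitem[MM85]{MM}
S.~Matsumoto and S.~Morita, \emph{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. \textbf{94} (1985), 539--544.

\bibitem[Mon01]{Mon01}
N.~Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758, Springer, 2001.

\bibitem[Mon22]{Mon22}
N.~Monod, \emph{Lamplighters and the bounded cohomology of Thompson's group}, Geom. Funct. Anal. \textbf{32} (2022), 662--675.

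\bibitem[MN23]{MN}
N.~Monod and S.~Nariman, \emph{Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups}, Invent. Math. \textbf{232} (2023), 1439--1475.

\bibitem[Thu74]{Thu}
W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

\bibitem[Zho24]{Zhou}
Z.~Zhou, \emph{Bounded cohomology of diffeomorphism groups of higher dimensional spheres}, arXiv:2411.14059.

\end{thebibliography}

\end{document}
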